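\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,cite}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Aperiodic monoids and hereditarily finitely based varieties]{Aperiodic monoids that generate hereditarily\\ finitely based varieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semigroup is hereditarily finitely based if each subvariety of the semigroup variety it generates is finitely based. We prove that an aperiodic monoid has this property exactly when it satisfies one of six explicit identity systems, and that every other aperiodic monoid generates a semigroup variety with continuum many subvarieties. It follows that all semigroups of order at most five are hereditarily finitely based, which answers a question of Edmunds, Lee and Lee.
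\end{abstract}

\maketitle

\section{Introduction and summary}
\label{introduction}

A variety is \emph{finitely based} if finitely many identities define it, and \emph{hereditarily finitely based} if the same is true of each of its subvarieties. We apply these terms to a semigroup $S$ when they apply to the semigroup variety $\var S$ that it generates. The survey~\cite{Volkov-01} gives the background. A hereditarily finitely based variety has at most countably many subvarieties. At the other extreme, Jackson~\cite{Jackson-00} showed that a finite semigroup may generate a variety with continuum many subvarieties. The six-element Brandt monoid is an example.

Edmunds, Lee and Lee~\cite{Edmunds-Lee-Lee-10} considered whether there is a smaller example. Their article and Lee's article~\cite{Lee-13} left a single candidate: every semigroup of order at most five is hereditarily finitely based, unless it is isomorphic or antiisomorphic to the monoid $P_2^1$ obtained by adjoining an identity element to
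$$
P_2=\langle a,b\mid a^2=ab=a,\ b^2a=b^2\rangle=\{a,b,ba,b^2\}.
$$
Whether $P_2^1$ is hereditarily finitely based is asked in~\cite[Question~4.2]{Edmunds-Lee-Lee-10} and~\cite[Problem~1.4]{Lee-13}. This case is still recorded as unsettled in~\cite{Gusev-Li-Zhang-25} and in the recent survey~\cite{Drensky-26}.

Much more is known about varieties of monoids, where the identity element is a part of the signature. Gusev~\cite{Gusev-21} determined the minimal non-finitely based varieties of aperiodic monoids with commuting idempotents, and Gusev and Sapir~\cite{Gusev-Sapir-25} review and extend the work that followed. In particular, Gusev, Li and Zhang~\cite{Gusev-Li-Zhang-25} proved that all \emph{monoid} subvarieties of the monoid variety generated by $P_2^1$ are finitely based. Results of this kind do not transfer to semigroup varieties, because a letter cannot be deleted from a semigroup identity. Here we solve the semigroup problem, for $P_2^1$ and for all other aperiodic monoids. From now on, a variety is a variety of semigroups unless we say otherwise.

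We call a monoid \emph{aperiodic} if it satisfies $x^n\approx x^{n+1}$ for some $n$. For a finite monoid, this means that it has no non-trivial subgroups. The \emph{dual} of an identity is obtained by reading both sides backwards. Our description involves the identities
\begin{align}
\label{band}
x^2&\approx x,\\
\label{Pollak}
xyx&\approx x^2y,\\
\label{H}
xyxzx&\approx xyzx,\\
\label{P1}
xyxzx&\approx xyxz,\\
\label{P2}
xtyzxy&\approx xtyzyx.
\end{align}

\begin{theorem}
\label{main result}
An aperiodic monoid $M$ is hereditarily finitely based if it satisfies one of the following six identity systems:
\begin{itemize}
\item[\textup{(i)}] the identity~\eqref{band};
\item[\textup{(ii)}] the identity~\eqref{Pollak};
\item[\textup{(iii)}] the dual of~\eqref{Pollak};
\item[\textup{(iv)}] the identity~\eqref{H};
\item[\textup{(v)}] the identities~\eqref{P1} and~\eqref{P2};
\item[\textup{(vi)}] the duals of~\eqref{P1} and~\eqref{P2}.
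\end{itemize}
If $M$ satisfies none of them, then $\var M$ has continuum many subvarieties, and so $M$ is not hereditarily finitely based.
\end{theorem}

The monoid $P_2^1$ satisfies the system~(v), and this settles the question above.

\begin{corollary}
\label{order five}
Every semigroup of order at most five is hereditarily finitely based. Hence six is the least order of a semigroup that generates a variety with uncountably many subvarieties.
\end{corollary}

By Theorem~\ref{main result}, one can decide in polynomial time from the multiplication table whether a finite aperiodic monoid is hereditarily finitely based. The theorem also shows how the two signatures differ. For instance, the six-element monoid $Q^1$ from~\cite{Lee-Li-11} generates a hereditarily finitely based variety of monoids (see~\cite[Lemma~2.2]{Gusev-21}), yet it satisfies none of the six systems by~\cite[Proposition~4.3]{Lee-Li-11}.

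The sufficiency of the systems (i)--(iv) comes from known results, which we quote in Section~\ref{preliminaries}. The last assertion of the theorem is due to Jackson~\cite{Jackson-00} in the case when $M$ satisfies no non-trivial identity of the form $xyx\approx\mathbf w$. Our contribution is the sufficiency of (v) and (vi), and the last assertion in general.

Part of the proof resembles an argument in~\cite{Gusev-21}. There, an identity is analysed at the first place where its sides differ, and is broken into elementary steps that move the required letter towards this place. The steps fall into finitely many chains, so finitely many of them suffice. We analyse identities in a similar manner, and the role of the chains is played by a well-quasi-ordering theorem for the steps. We follow~\cite{Gusev-21} in sorting monoids by their identities of the form $xyx\approx x^pyx^q$, and in using sets of words that are closed under the identities of a monoid. The latter tool goes back to the $\tau$-terms of Sapir~\cite{Sapir-18}.

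There are five sections. In Section~\ref{preliminaries} we fix notation and collect auxiliary facts. Section~\ref{var P} treats the system~(v). In Section~\ref{continuum} we give two constructions of continuum many subvarieties. Theorem~\ref{main result} and Corollary~\ref{order five} are deduced in Section~\ref{proof of Theorem}.

\section{Preliminaries}
\label{preliminaries}

Words are taken over a countably infinite alphabet and are printed in bold. A word may be empty, unless it is a side of a semigroup identity. A \emph{substitution} sends every letter to a \emph{non-empty} word. We write $\con(\mathbf w)$ for the set of letters of $\mathbf w$. A letter is \emph{simple} in $\mathbf w$ if it has exactly one occurrence there and \emph{multiple} if it has more. A \emph{factor} of a word or a sequence consists of consecutive entries. We put $[k,n]=\{k,k+1,\dots,n\}$ and $[n]=[1,n]$. A map is \emph{monotone} if it is non-decreasing.

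Retaining only the first two occurrences of each letter in $\mathbf w$ gives a word $\ini_2(\mathbf w)$. We write $\mathbf u\sim\mathbf v$ if $\ini_2(\mathbf u)=\ini_2(\mathbf v)$. This is a congruence on the free monoid, and $\mathbf{uv}\sim\mathbf u$ whenever all letters of $\mathbf v$ are multiple in $\mathbf u$.

An identity of a monoid remains valid after all occurrences of some letters are deleted. Let $\mathbf H$ be the variety defined by~\eqref{H} and all identities obtained from it by such deletions. Let $\mathbf P$ be defined in the same way by~\eqref{P1} and~\eqref{P2}. Both varieties are finitely based. A monoid that satisfies the system~(iv) lies in $\mathbf H$, and a monoid that satisfies the system~(v) lies in $\mathbf P$.

\begin{lemma}
\label{known HFB}
The following semigroup varieties are hereditarily finitely based:
\begin{itemize}
\item[\textup{(i)}] the variety defined by~\eqref{band} \textup{\cite{Biryukov-70,Fennemore-71,Gerhard-70}};
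\item[\textup{(ii)}] the variety defined by~\eqref{Pollak} \textup{\cite{Pollak-82}};
\item[\textup{(iii)}] the variety generated by the semigroup $T_2$ of all upper triangular $2\times2$ matrices over the two-element field \textup{\cite{Zhang-Li-Luo-13}}.\qed
\end{itemize}
\end{lemma}

\begin{lemma}
\label{H is HFB}
The variety $\mathbf H$ is contained in $\var T_2$, and hence is hereditarily finitely based.
\end{lemma}

\begin{proof}
Let $\mathbf u\approx\mathbf v$ hold in $T_2$. Put
$$
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
e'=\begin{pmatrix}1&1\\0&0\end{pmatrix},\quad
f=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
f'=\begin{pmatrix}0&1\\0&1\end{pmatrix}.
$$
Then $\{e,e'\}$ is a right zero semigroup, $\{f,f'\}$ is a left zero semigroup, and $fe'=0\ne e'f$. In the following evaluations, all unmentioned letters go to the identity matrix. The evaluation $x\mapsto e'f$ shows that $\mathbf u$ and $\mathbf v$ have the same simple letters and the same multiple letters. The evaluations $(x,y)\mapsto(f,f')$ and $(x,y)\mapsto(e,e')$ show that the first occurrences of letters come in the same order in both words, and so do the last occurrences. The evaluation $(x,y)\mapsto(e',f)$ shows that the last $x$ precedes the first $y$ in $\mathbf u$ if and only if it does so in $\mathbf v$. Thus $\mathbf u$ and $\mathbf v$ become equal when we remove all occurrences that are neither first nor last. These removals are valid in $\mathbf H$.
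\end{proof}

In an aperiodic monoid, an identity $x^i\approx x^j$ with $i<j$ implies $x^i\approx x^{i+1}$. We use this without comment. Call an aperiodic monoid \emph{non-degenerate} if it satisfies none of the systems (i)--(iii) of Theorem~\ref{main result}. The next lemma is a variant of~\cite[Lemma~2.1]{Gusev-21}.

\begin{lemma}
\label{non-degenerate}
Let $M$ be a non-degenerate monoid.
\begin{itemize}
\item[\textup{(i)}] The two sides of an identity of $M$ have the same multiple letters and the same simple letters, and the simple letters come in the same order.
\item[\textup{(ii)}] Suppose that $M$ satisfies $xyx\approx x^pyx^q$. Then $p,q\ge1$. If $p\ge2$, then $M$ satisfies $xyx\approx x^2yx$. If $q\ge2$, then $M$ satisfies $xyx\approx xyx^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If a letter occurs $i\le1$ times on one side and $j>i$ times on the other, then $M$ satisfies $x^i\approx x^j$ and hence~\eqref{band}. If two simple letters change their order, then $M$ is commutative and satisfies~\eqref{Pollak}.

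(ii) Deleting $y$ gives $x^2\approx x^{p+q}$. So $q=0$ would give~\eqref{Pollak}, and $p=0$ would give its dual. If $p\ge2$, then $M$ satisfies $x^2\approx x^3$ and $x^2yx\approx x^{p+1}yx^q\approx x^pyx^q\approx xyx$. The case $q\ge2$ is dual.
\end{proof}

An infinite sequence $q_1,q_2,\dots$ in a quasi-ordered set is \emph{bad} if there are no $i<j$ with $q_i\le q_j$. The set is \emph{well-quasi-ordered}, or \emph{wqo}, if it has no bad sequence. A finite direct product of wqo sets is wqo. Higman's lemma~\cite{Higman-52} states that the finite sequences over a wqo set are wqo, where one sequence is below another if it is termwise below a subsequence of the other. An \emph{up-set} is a subset that contains everything above each of its elements.

\begin{lemma}
\label{up-sets}
The up-sets of $\mathbb N^k$, where $\mathbb N^k$ is ordered coordinatewise, are wqo under reverse inclusion.
\end{lemma}

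\begin{proof}
These up-sets correspond to monomial ideals in $k$ variables. They contain no infinite antichain by Maclagan's theorem~\cite{Maclagan-01}, and no infinite strictly increasing chain by Hilbert's basis theorem.
\end{proof}

For finite sequences $\alpha=a_1\cdots a_m$ and $\beta=b_1\cdots b_n$ over a partially ordered set, write $\alpha\trianglelefteq\beta$ if there is a monotone \emph{surjection} $g\colon[n]\to[m]$ such that $a_{g(j)}\le b_j$ for all $j\in[n]$. This is a quasi-order compatible with concatenation, in which the empty sequence is comparable only with itself. It is a form of the gap condition for sequences, studied for ordinal labels by Gordeev~\cite{Gordeev-89}. The proof below combines the minimal bad sequence argument of Nash-Williams~\cite{Nash-Williams-63} with the splitting of a sequence at a least entry, a known device in that subject; compare~\cite{Uftring-25}.

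\begin{lemma}
\label{gap}
Let $Q$ be a partially ordered set that is wqo. Let $C$ be the set of those finite sequences over $Q$ in which any two entries are comparable. Then $C$ is wqo under $\trianglelefteq$.
\end{lemma}

\begin{proof}
Write $\alpha\sqsubseteq\beta$ if $\alpha\trianglelefteq\delta$ for some possibly empty factor $\delta$ of $\beta$. This is a quasi-order, and we first show that $C$ is wqo under it. If not, choose a bad sequence $\alpha_1,\alpha_2,\dots$ in which each term is as short as possible, given the preceding ones. No $\alpha_i$ is empty, so $\alpha_i=\beta_ia_i\gamma_i$, where $a_i$ is a least entry of $\alpha_i$.

The set of all $\beta_i$ and $\gamma_i$ is wqo under $\sqsubseteq$. Indeed, let $\delta_1,\delta_2,\dots$ be a bad sequence in this set, with $\delta_j$ a proper factor of $\alpha_{i_j}$. After discarding finitely many terms, we have $i_1\le i_j$ for all $j$. Then the sequence $\alpha_1,\dots,\alpha_{i_1-1},\delta_1,\delta_2,\dots$ is bad, contrary to the choice of $\alpha_{i_1}$.

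So there are $i<j$ with $\beta_i\sqsubseteq\beta_j$, $a_i\le a_j$ and $\gamma_i\sqsubseteq\gamma_j$. Consider the part of $\alpha_j$ between the corresponding factors of $\beta_j$ and $\gamma_j$. It contains $a_j$, and all its entries are at least $a_i$. Mapping this part onto $a_i$, we get $\alpha_i\sqsubseteq\alpha_j$, a contradiction.

Next, consider the sequences in $C$ that end with a least entry. Marking the entries that are less than or equal to all earlier ones, we write such a sequence as
$$
\alpha=a_1\gamma_1a_2\gamma_2\cdots a_k\gamma_ka_{k+1},
$$
where $a_1\ge\dots\ge a_{k+1}$ and all entries of $\gamma_i$ are at least $a_i$. Apply Higman's lemma to the pairs $(a_i,\gamma_i)$. Any infinite list of such sequences then has a term $\alpha$ and a later term $\alpha'=a_1'\gamma_1'\cdots a_\ell'\gamma_\ell'a_{\ell+1}'$, together with indices $p_1<\dots<p_k<p_{k+1}=\ell+1$, such that $a_i\le a_{p_i}'$ for $i\le k+1$ and $\gamma_i\sqsubseteq\gamma_{p_i}'$ for $i\le k$. Choose a factor $\delta_i$ of $\gamma_{p_i}'$ with $\gamma_i\trianglelefteq\delta_i$, and write
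$$
\alpha'=\varepsilon_1\delta_1\varepsilon_2\delta_2\cdots\varepsilon_k\delta_k\varepsilon_{k+1}.
$$
The factor $\varepsilon_i$ contains $a_{p_i}'$ and no later marked entry, so all its entries are at least $a_{p_i}'$. Hence $a_i\trianglelefteq\varepsilon_i$ and $\alpha\trianglelefteq\alpha'$. Thus the sequences that end with a least entry are wqo under $\trianglelefteq$. By symmetry, so are those that begin with a least entry.

Finally, write a non-empty member of $C$ as $\beta a\gamma$, where $a$ is a least entry. Any infinite list has a term $\beta a\gamma$ and a later term $\beta'a'\gamma'$ with $\beta a\trianglelefteq\beta'a'$ and $a\gamma\trianglelefteq a'\gamma'$. Both surjections send the position of $a'$ to that of $a$, so together they give $\beta a\gamma\trianglelefteq\beta'a'\gamma'$.
\end{proof}

\section{The variety P and its subvarieties}
\label{var P}

This section establishes the positive part of Theorem~\ref{main result} for the system~(v).

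\begin{proposition}
\label{P is HFB}
Every subvariety of $\mathbf P$ is finitely based.
\end{proposition}

By~\eqref{P1}, the variety $\mathbf P$ satisfies $\mathbf u\approx\mathbf v$ whenever $\mathbf u\sim\mathbf v$. By~\eqref{P2}, it satisfies $\mathbf pxy\approx\mathbf pyx$ whenever $x,y\in\con(\mathbf p)$.

A \emph{step} is a triple $(\mathbf p,b,\mathbf q)$, where $b$ is a letter, $\mathbf{pq}$ is a non-empty word, and $\mathbf q$ either is empty or begins with a letter not in $\con(\mathbf p)$. A variety \emph{admits} this step if it satisfies
$$
\mathbf{pq}\approx\mathbf pb\mathbf r
$$
for some word $\mathbf r$. Nothing is required of $\mathbf r$. Even so, steps distinguish comparable subvarieties of $\mathbf P$.

\begin{lemma}
\label{steps separate}
If $\mathbf V\subsetneq\mathbf U\subseteq\mathbf P$, then some step is admitted by $\mathbf V$ but not by $\mathbf U$.
\end{lemma}

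\begin{proof}
Suppose that $\mathbf U$ admits every step that $\mathbf V$ admits. Some identity over a finite set $A$ of letters holds in $\mathbf V$ and fails in $\mathbf U$. Applying $\ini_2$, we may assume that no letter occurs more than twice on either side. Among the finitely many such identities over $A$, choose $\mathbf u\approx\mathbf v$ so that the longest common prefix $\mathbf p$ of $\mathbf u$ and $\mathbf v$ is as long as possible. Write $\mathbf u=\mathbf{pu}'$ and $\mathbf v=\mathbf{pv}'$.

We will show, possibly after interchanging $\mathbf u$ and $\mathbf v$, that $\mathbf v'$ begins with a letter $b$ such that $\mathbf U$ satisfies $\mathbf u\approx\mathbf pb\mathbf r$ for some $\mathbf r$. This gives a contradiction. Indeed, substituting $b$ for the letters outside $A$, we may assume that $\con(\mathbf r)\subseteq A$. Then $\ini_2(\mathbf pb\mathbf r)\approx\mathbf v$ holds in $\mathbf V$ and fails in $\mathbf U$, and both its sides begin with $\mathbf pb$.

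\smallskip

\emph{Case }1: neither $\mathbf u'$ nor $\mathbf v'$ begins with a letter from $\con(\mathbf p)$. Since $\mathbf u\ne\mathbf v$, we may assume that $\mathbf v'$ is non-empty. Let $b$ be its first letter. Then $(\mathbf p,b,\mathbf u')$ is a step admitted by $\mathbf V$. So $\mathbf U$ admits it too, as required.

\smallskip

\emph{Case }2: one of the two words, say $\mathbf v'$, begins with a letter $b\in\con(\mathbf p)$. Write $\mathbf u'=\mathbf{sq}$, where $\mathbf s$ is the longest prefix of $\mathbf u'$ with $\con(\mathbf s)\subseteq\con(\mathbf p)$. Then $(\mathbf{ps},b,\mathbf q)$ is a step. If $\mathbf q$ is empty, then $\mathbf V$ satisfies
$$
\mathbf u\approx\mathbf v\sim\mathbf vb\approx\mathbf ub=\mathbf{ps}b.
$$
Otherwise $\mathbf q$ begins with a letter $a\notin\con(\mathbf p)$. Let $\psi$ replace $a$ by $ba$ and fix the other letters. Every occurrence of $a$ in $\mathbf v$ lies to the right of the prefix $\mathbf pb$, in which $b$ is multiple. Hence $\mathbf V$ satisfies
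$$
\mathbf u\approx\mathbf v\sim\psi(\mathbf v)\approx\psi(\mathbf u)\sim\mathbf{ps}b\mathbf q.
$$
In both situations $\mathbf V$ admits the step. Therefore $\mathbf U$ satisfies $\mathbf u\approx\mathbf{ps}b\mathbf r$ for some $\mathbf r$, and $\mathbf{ps}b\mathbf r\approx\mathbf pb\mathbf{sr}$ by~\eqref{P2}.
\end{proof}

To compare steps, we encode words by functions. Let $\mathbf w$ be a non-empty word whose letters, in the order of their first occurrences, are $x_1,\dots,x_n$. Write
$$
\mathbf w=\mathbf w_1\mathbf w_2\cdots\mathbf w_n,
$$
where $\mathbf w_i$ begins with the first occurrence of $x_i$. Define $c\colon[n+1]\to[n+1]$ as follows. If the second occurrence of $x_i$ lies in $\mathbf w_j$, then $c(i)=j$. If $x_i$ is simple or $i=n+1$, then $c(i)=n+1$. Note that $c(i)\ge i$. Let $h$ be the least value of $c$. For a second word $\mathbf w'$, the same objects are denoted by $n'$, $x_i'$, $\mathbf w_i'$, $c'$ and $h'$.

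A \emph{contraction} from $\mathbf w'$ to $\mathbf w$ is a monotone map $f\colon[n'+1]\to[n+1]$ such that
\begin{align}
\label{C1}
&f^{-1}(n+1)=\{n'+1\};\\
\label{C2}
&\text{the image of $f$ contains $[h]$};\\
\label{C3}
&f(c'(i))\le c(f(i))\text{ for all }i\in[n'+1].
\end{align}
Condition~\eqref{C2} is what allows us to avoid deleting letters.

\begin{lemma}
\label{contraction gives substitution}
Let $f$ be a contraction from $\mathbf w'$ to $\mathbf w$. For $0\le k\le n$, let $\mathbf a_k$ be the prefix $\prod_{f(i)\le k}\mathbf w_i'$ of $\mathbf w'$. There is a substitution $\varphi$ such that
$$
\varphi(\mathbf w_1\cdots\mathbf w_k)\sim\mathbf a_k\quad\text{for }0\le k\le n,
$$
and $\varphi(x_j)=\prod_{f(i)=j}\mathbf w_i'$ for every $j\le n$ in the image of $f$.
\end{lemma}

\begin{proof}
For $j\le n$ in the image of $f$, define $\varphi(x_j)$ as stated. These $j$ have the following property:
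\begin{equation}
\label{closed}
\text{if $c(j)\le k\le n$, then all letters of $\varphi(x_j)$ are multiple in $\mathbf a_k$.}
\end{equation}
Indeed, let $f(i)=j$. Since $f(c'(i))\le c(j)\le k$, the letter $x_i'$ has a second occurrence, and it lies in $\mathbf a_k$. Every non-initial position of $\mathbf w_i'$ carries a non-first occurrence of a letter, and it lies in $\mathbf a_k$ because $j\le c(j)\le k$.

Suppose that some $j\le n$ is not in the image of $f$. Then $h<j$ by~\eqref{C2}. Choose $j_0$ with $c(j_0)=h$. Since $j_0\le h$, it lies in the image of $f$. Let $z$ be a letter of $\varphi(x_{j_0})$. By~\eqref{closed}, it is multiple in $\mathbf a_h$. Put $\varphi(x_j)=z$ for all $j\le n$ outside the image of $f$. For these $j$ we have $c(j)\ge j>h$, so~\eqref{closed} holds for them too. Let $\varphi$ fix all letters outside $\con(\mathbf w)$.

We have $\mathbf a_{k-1}\varphi(x_k)\sim\mathbf a_k$ for each $k\in[n]$. If $k$ is in the image of $f$, the two words are equal. Otherwise $\mathbf a_k=\mathbf a_{k-1}$, and $z$ is multiple in this word because $k-1\ge h$. Now write $\mathbf w_k=x_k\mathbf s$. Each letter $x_j$ of $\mathbf s$ has $c(j)\le k$. So induction on $k$ and~\eqref{closed} give
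$$
\varphi(\mathbf w_1\cdots\mathbf w_k)\sim\mathbf a_{k-1}\varphi(x_k)\varphi(\mathbf s)\sim\mathbf a_k\varphi(\mathbf s)\sim\mathbf a_k,
$$
the case $k=0$ being trivial.
\end{proof}

An \emph{$(r,d)$-partitioned word} is a non-empty word $\mathbf w$ together with a partition of $[n+1]$ into non-empty intervals $I_1<I_2<\dots<I_r$ such that $I_r=\{n+1\}$ and $I_1\cup\dots\cup I_d=[h]$. The next lemma is the core of the section. The routes in its proof are related to the depth of a letter, introduced by Gusev and Vernikov~\cite{Gusev-Vernikov-18}.

\begin{lemma}
\label{contractions exist}
Fix $r$ and $d$. Every infinite sequence of $(r,d)$-partitioned words has a term $\mathbf w$, with intervals $I_s$, and a later term $\mathbf w'$, with intervals $I_s'$, for which there is a contraction $f$ from $\mathbf w'$ to $\mathbf w$ with $f(I_s')\subseteq I_s$ for all $s\in[r]$.
\end{lemma}

\begin{proof}
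A \emph{route} in a partitioned word is a non-empty sequence $i_1\le i_2\le\dots\le i_m$ in $[n+1]$ such that $i_{k+1}\le c(i_k)$ for all $k<m$. Its \emph{type} is the vector with $r$ coordinates whose $s$th coordinate is the number of terms of the route in $I_s$. For $\ell\in[n+1]$, let $R(\ell)$ be the set of types of all routes with $i_1\le\ell$. Thus
\begin{equation}
\label{R chain}
R(1)\subseteq R(2)\subseteq\dots\subseteq R(n+1).
\end{equation}

Let $Q$ consist of those sets of vectors with $r$ non-negative integer coordinates that are closed under increasing a non-zero coordinate. Order $Q$ by reverse inclusion. Sorting vectors by their supports identifies $Q$ with a finite direct product of ordered sets of the kind described in Lemma~\ref{up-sets}. So $Q$ is wqo. Since $i\le c(i)$, any term of a route may be repeated, whence $R(\ell)\in Q$.

To a partitioned word we attach the elements $R(\max I_s)$ of $Q$ for $s>d$, and the sequences $\bigl(R(c(i))\bigr)_{i\in I_s}$ over $Q$ for $s\le d$. By~\eqref{R chain}, any two entries of such a sequence are comparable. So Lemma~\ref{gap} yields a term $\mathbf w$ and a later term $\mathbf w'$ with the following properties, where $R'$ refers to $\mathbf w'$:
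\begin{itemize}
\item[(a)] $R'(\max I_s')\subseteq R(\max I_s)$ for each $s>d$;
\item[(b)] for each $s\le d$, there is a monotone surjection $f\colon I_s'\to I_s$ such that $R'(c'(i))\subseteq R(c(f(i)))$ for all $i\in I_s'$.
\end{itemize}

Property~(b) defines $f$ on $[h']$. Now let $i\in I_s'$ with $s>d$, and let $g(i)$ be the least $\ell$ such that $R'(i)\subseteq R(\ell)$. By~(a), this number exists and is at most $\max I_s$. The type of the one-term route $i$ belongs to $R(g(i))$, so $g(i)\ge\min I_s$. Hence $g$ maps $I_s'$ into $I_s$, and it is clearly monotone. Let $f(i)$ be the least point of the set
$$
\{\ell\in I_s\mid\ell\le g(i)\}
$$
at which $c$ takes its greatest value on this set. When $g(i)$ increases, this point either stays the same or moves to the right. So $f$ is monotone on $I_s'$, and $f(i)\le g(i)$.

We have defined a monotone map $f$ with $f(I_s')\subseteq I_s$ for all $s$. It satisfies~\eqref{C1} and~\eqref{C2}. To check~\eqref{C3}, take $i\in[n'+1]$ and put $j=c'(i)$. If $j\le h'$, then $f(j)\le h\le c(f(i))$. If $j>h'$, then $f(j)\le g(j)$, so it suffices to prove that
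\begin{equation}
\label{R inclusion}
R'(j)\subseteq R(c(f(i))).
\end{equation}
For $i\le h'$, this is~(b). Suppose that $i\in I_s'$ with $s>d$, and let $\nu$ be the type of a route $i_1,\dots,i_m$ in $\mathbf w'$ with $i_1\le j$.

If $i_1\le i$, then $\nu\in R'(i)\subseteq R(g(i))\subseteq R(c(f(i)))$, since $g(i)\le c(g(i))\le c(f(i))$.

If $i_1>i$, then $i,i_1,\dots,i_m$ is a route in $\mathbf w'$, and its type lies in $R'(i)\subseteq R(g(i))$. So $\mathbf w$ has a route $\ell_0,\ell_1,\dots,\ell_m$ of the same type with $\ell_0\le g(i)$. The first non-zero coordinate of this type is the $s$th one. Therefore $\ell_0\in I_s$, and the route $\ell_1,\dots,\ell_m$ has type $\nu$. By the choice of $f(i)$, we have $\ell_1\le c(\ell_0)\le c(f(i))$. Thus $\nu\in R(c(f(i)))$ again, and~\eqref{R inclusion} holds.
\end{proof}

\begin{lemma}
\label{steps are wqo}
For every infinite sequence of steps $\xi_1,\xi_2,\dots$, there are $i<j$ such that each subvariety of $\mathbf P$ that admits $\xi_i$ also admits $\xi_j$.
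\end{lemma}

\begin{proof}
For a step $(\mathbf p,b,\mathbf q)$, put $\mathbf w=\mathbf{pq}$. By the definition of a step, $\mathbf p=\mathbf w_1\cdots\mathbf w_k$ for some $k$ with $0\le k\le n$. Cut $[n+1]$ after each of the numbers $h$, $k$ and $n$. If $b=x_\ell\in\con(\mathbf w)$, cut it also after $\ell-1$ and after $\ell$. Discarding empty intervals, we get an $(r,d)$-partitioned word with $r\le6$.

Passing to a subsequence, we may assume that the following data are the same for all the steps: the numbers $r$ and $d$; the number of intervals contained in $[k]$; whether $b\in\con(\mathbf w)$; and, if so, the index $s$ with $I_s=\{\ell\}$.

Lemmas~\ref{contractions exist} and~\ref{contraction gives substitution} now give a step $(\mathbf p,b,\mathbf q)$, a later step $(\mathbf p',b',\mathbf q')$ and a substitution $\varphi$ such that
$$
\varphi(\mathbf p)\sim\mathbf p'\quad\text{and}\quad\varphi(\mathbf{pq})\sim\mathbf p'\mathbf q'.
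$$
If $b=x_\ell$ and $b'=x_{\ell'}'$, then $\ell'$ is the only preimage of $\ell$ under the contraction, so $\varphi(b)=\mathbf w_{\ell'}'$. If $b\notin\con(\mathbf{pq})$, we redefine $\varphi(b)$ to be $b'$. In either case, $\varphi(b)=b'\mathbf s$ for some word $\mathbf s$. A subvariety of $\mathbf P$ that satisfies $\mathbf{pq}\approx\mathbf pb\mathbf r$ therefore satisfies
$$
\mathbf p'\mathbf q'\sim\varphi(\mathbf{pq})\approx\varphi(\mathbf pb\mathbf r)\sim\mathbf p'b'\mathbf s\,\varphi(\mathbf r),
$$
and so admits the later step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P is HFB}]
Suppose that some subvariety of $\mathbf P$ is not finitely based. Adding its identities one at a time to a finite basis of $\mathbf P$, we obtain an infinite chain $\mathbf P=\mathbf V_0\supsetneq\mathbf V_1\supsetneq\cdots$. By Lemma~\ref{steps separate}, for each $i\ge1$ there is a step $\xi_i$ admitted by $\mathbf V_i$ but not by $\mathbf V_{i-1}$. Take $i<j$ as in Lemma~\ref{steps are wqo}. The variety $\mathbf V_{j-1}$ is contained in $\mathbf V_i$, so it admits $\xi_i$ and hence $\xi_j$. This contradicts the choice of $\xi_j$.
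\end{proof}

\section{Varieties with continuum many subvarieties}
\label{continuum}

The negative part of Theorem~\ref{main result} rests on two statements.

\begin{proposition}
\label{continuum 1}
If a non-degenerate monoid $M$ satisfies~\eqref{P1} but not~\eqref{P2}, then $\var M$ has continuum many subvarieties.
\end{proposition}

\begin{proposition}
\label{continuum 2}
Let $M$ be a non-degenerate monoid. Suppose that
\begin{equation}
\label{rigid}
\text{if $M$ satisfies $t_1xt_2t_3xt_4\approx\mathbf w$, then $\mathbf w=t_1x^pt_2t_3x^qt_4$ with $p,q\ge1$.}
\end{equation}
Then $\var M$ has continuum many subvarieties.
\end{proposition}

As in~\cite{Jackson-00}, we construct infinite independent systems of identities. We use the following standard test.

\begin{lemma}
\label{independence}
Let $M$ be a monoid and $N$ an infinite set of natural numbers. For $n\in N$, let $\mathbf u_n\approx\mathbf v_n$ be an identity that fails in $M$, and let $W_n$ be the set of all words $\mathbf w$ such that $M$ satisfies $\mathbf u_n\approx\mathbf w$. Suppose that
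\begin{equation}
\label{stable}
\mathbf a\varphi(\mathbf u_m)\mathbf b\in W_n\iff\mathbf a\varphi(\mathbf v_m)\mathbf b\in W_n
\end{equation}
for all distinct $m,n\in N$, all words $\mathbf a,\mathbf b$ and all substitutions $\varphi$. Then $\var M$ has continuum many subvarieties.
\end{lemma}

\begin{proof}
A deduction that starts at $\mathbf u_n$ and uses only the identities of $M$ and the identities $\mathbf u_m\approx\mathbf v_m$ with $m\ne n$ stays in $W_n$. So it cannot reach $\mathbf v_n$. Hence distinct subsets of $\{\mathbf u_n\approx\mathbf v_n\mid n\in N\}$ define distinct subvarieties of $\var M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{continuum 1}]
For $n\ge7$, put
$$
\mathbf r_n=(x_nx_{n-1})(x_{n-3}x_{n-2})(x_{n-4}x_{n-5}\cdots x_3)(x_1x_2),
$$
and let $\mathbf r_n'$ be obtained from $\mathbf r_n$ by interchanging the first two letters. An \emph{ascent} is a position whose letter has a smaller index than the next letter. We need two properties of $\mathbf r_n$:
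\begin{itemize}
\item[(a)] to the right of any letter there is at most one letter with a greater index;
\item[(b)] the only ascents are the positions $3$ and $n-1$.
\end{itemize}
We apply Lemma~\ref{independence} to the words
$$
\mathbf u_n=x_1t_1x_2t_2\cdots x_nt_n\,\mathbf r_n\quad\text{and}\quad\mathbf v_n=x_1t_1x_2t_2\cdots x_nt_n\,\mathbf r_n'.
$$

First we show that $W_n=\{\mathbf w\mid\ini_2(\mathbf w)=\mathbf u_n\}$. In view of~\eqref{P1}, it suffices to check that a word $\mathbf w\in W_n$ with $\mathbf w=\ini_2(\mathbf w)$ equals $\mathbf u_n$. By Lemma~\ref{non-degenerate}(i), the word $\mathbf w$ consists of the simple letters $t_1,\dots,t_n$, in this order, and two occurrences of each $x_i$. Retain only $x_i$ and $t_j$ in $\mathbf u_n\approx\mathbf w$ and apply Lemma~\ref{non-degenerate}(ii). We see that $t_j$ lies between the two occurrences of $x_i$ in $\mathbf w$ exactly when it does so in $\mathbf u_n$, that is, when $j\ge i$. Hence $\mathbf w=x_1t_1\cdots x_nt_n\mathbf r$, where $\mathbf r$ is a rearrangement of $\mathbf r_n$. If $x_i$ and $x_j$ came in different orders in $\mathbf r$ and $\mathbf r_n$, then retaining $x_i,t_i,x_j,t_j$ would give~\eqref{P2}. Thus $\mathbf w=\mathbf u_n$. In particular, $\mathbf v_n\notin W_n$.

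Suppose that~\eqref{stable} fails. Put $\mathbf p=\mathbf a\varphi(x_1t_1\cdots x_mt_m)$. Let $\chi(x_i)$ be obtained from $\varphi(x_i)$ by deleting the letters that are multiple in $\mathbf p$, and extend $\chi$ multiplicatively. No letter is repeated in $\chi(x_1\cdots x_m)$, so
\begin{align*}
\ini_2(\mathbf a\varphi(\mathbf u_m)\mathbf b)&=\ini_2(\mathbf p)\,\chi(\mathbf r_m)\,\mathbf b',\\
\ini_2(\mathbf a\varphi(\mathbf v_m)\mathbf b)&=\ini_2(\mathbf p)\,\chi(\mathbf r_m')\,\mathbf b'
\end{align*}
with the same word $\mathbf b'$. Exactly one of these two words equals $\mathbf u_n$. Hence $\chi(x_{m-1})$ and $\chi(x_m)$ are non-empty. Moreover, one of $\chi(\mathbf r_m)$ and $\chi(\mathbf r_m')$ is a factor of $\mathbf u_n$ made of second occurrences, and so is a factor of $\mathbf r_n$. Also, no $\varphi(x_i)$ contains any of $t_1,\dots,t_n$, since these letters are simple in $\mathbf u_n$.

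Let $z$ be the last letter of $\chi(x_m)$, and let $\mathbf p_0$ be the prefix of $\mathbf p$ that ends with the only occurrence of $z$ in $\mathbf p$. Then $\ini_2(\mathbf p_0)$ is a prefix of $\mathbf u_n$ ending with a first occurrence, so it has no repeated letters. Therefore $\mathbf p_0$ is itself a prefix of $x_1t_1\cdots x_nt_n$, and each of its factors of length two contains some $t_j$. It follows that $\varphi(x_1),\dots,\varphi(x_{m-1})$ are single letters and that $z$ is the first letter of $\varphi(x_m)$. Thus there are indices $k_1<k_2<\dots<k_m$ with $\varphi(x_i)=x_{k_i}$ for $i<m$ and $\chi(x_m)=z=x_{k_m}$.

If $\chi(x_i)$ were empty for some $i<m-1$, then the second occurrence of $x_{k_i}$ would lie in $\ini_2(\mathbf p)$. The letter $x_{k_i}$ would then precede both $x_{k_{m-1}}$ and $x_{k_m}$ in $\mathbf r_n$, contrary to~(a). So $\chi(x_i)=x_{k_i}$ for all $i$. Each of the words $\chi(\mathbf r_m)$ and $\chi(\mathbf r_m')$ therefore has two ascents at distance $m-4$. One of them is a factor of $\mathbf r_n$, so~(b) gives $m=n$, a contradiction.
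\end{proof}

The second construction uses, for odd $m\ge7$, the word
$$
\mathbf c_m=(x_1x_m)(x_2x_1)(x_3x_2)\cdots(x_mx_{m-1})
$$
of length $2m$. Its positions $5$, $6$ and $7$ carry $x_3$, $x_2$ and $x_4$ respectively. Read the word around a circle, and take the indices of letters modulo $m$. The $2m$ pairs of neighbouring positions then carry the pairs $\{x_i,x_{i+1}\}$ and $\{x_i,x_{i+2}\}$, where $i\in[m]$, once each. The occurrences of $x_i$ and $x_j$ alternate if and only if $j\equiv i\pm1\pmod m$.

\begin{lemma}
\label{chords}
Let $m,n\ge7$ be distinct odd numbers. Let $f\colon[2m]\to[2n]$ be a monotone map and $\psi\colon\con(\mathbf c_m)\to\con(\mathbf c_n)$ a map. Suppose that position $f(k)$ of $\mathbf c_n$ carries $\psi(x)$ whenever position $k$ of $\mathbf c_m$ carries $x$. Then $\psi(x_2)=\psi(x_3)$ and $f(6)\in\{f(5),f(7)\}$.
\end{lemma}

\begin{proof}
If $\psi$ is injective, then so is $f$, because neighbouring letters of $\mathbf c_m$ are distinct. Then $\psi$ preserves alternation, and so embeds a cycle of length $m$ into a cycle of length $n$. This is impossible.

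So some fibre $K$ of $\psi$ has at least two elements. Let $S$ be the set of positions of $\mathbf c_m$ that carry letters from $K$. Each letter occurs twice in $\mathbf c_n$, so $S$ is the union of two fibres of $f$, which are possibly empty intervals. Consequently, at most four pairs of neighbouring positions on the circle have exactly one member in $S$. In other words, at most four of the pairs $\{x_i,x_{i+1}\}$ and $\{x_i,x_{i+2}\}$ have exactly one member in $K$. Call such pairs \emph{split}.

\smallskip

\emph{Case }1: $|K|\le m-2$. The pairs $\{x_i,x_{i+1}\}$ form a cycle through all the letters. So do the pairs $\{x_i,x_{i+2}\}$, since $m$ is odd. Each cycle has at least two split pairs, and hence exactly two. From the first cycle, $K=\{x_p,x_{p+1},\dots,x_q\}$ for some $p$ and $q$. But then
$$
\{x_{p-2},x_p\},\quad\{x_{p-1},x_{p+1}\},\quad\{x_{q-1},x_{q+1}\},\quad\{x_q,x_{q+2}\}
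$$
are four distinct split pairs in the second cycle. So this case does not occur.

\smallskip

\emph{Case }2: $|K|=m-1$. The letter outside $K$ occupies two non-adjacent positions. Since $S$ is a union of two intervals, one of these positions is $1$ or $2m$. So this letter is $x_1$ or $x_{m-1}$, and
$$
S=[2,3]\cup[5,2m]\quad\text{or}\quad S=[1,2m-4]\cup[2m-2,2m-1].
$$
In either case, the displayed intervals are the two fibres of $f$. Hence $f(5)=f(6)$, and so $\psi(x_3)=\psi(x_2)$.

\smallskip

\emph{Case }3: $|K|=m$. Here $\psi$ is constant and the monotone map $f$ takes at most two values, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{continuum 2}]
For odd $n\ge7$, let $y_k$ denote the letter at position $k$ of $\mathbf c_n$, and put
$$
\mathbf u_n=t_0\,y_1\,t_1\,y_2\,t_2\cdots y_{2n}\,t_{2n}.
$$
Let $\mathbf v_n$ be obtained from $\mathbf u_n$ by inserting $x_3$ between $y_6=x_2$ and $t_6$. We apply Lemma~\ref{independence} to these words.

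Let $\mathbf w\in W_n$. By Lemma~\ref{non-degenerate}(i), the multiple letters of $\mathbf w$ are $x_1,\dots,x_n$, and its simple letters are $t_0,\dots,t_{2n}$, in this order. Suppose that $x=y_k=y_\ell$ with $k<\ell$. Then $\ell-k\ge3$. For each $j$ with $k<j<\ell$, retaining the letters $x,t_{k-1},t_{j-1},t_j,t_\ell$ turns $\mathbf u_n$ into $t_{k-1}xt_{j-1}t_jxt_\ell$. Applying~\eqref{rigid} for all these $j$, we find that $x$ occurs in $\mathbf w$ between $t_{k-1}$ and $t_k$, occurs between $t_{\ell-1}$ and $t_\ell$, and occurs nowhere else. Thus
\begin{equation}
\label{shape}
\mathbf w=t_0\,y_1^{e_1}\,t_1\,y_2^{e_2}\,t_2\cdots y_{2n}^{e_{2n}}\,t_{2n}\quad\text{with }e_1,\dots,e_{2n}\ge1.
\end{equation}
In particular, $\mathbf v_n\notin W_n$.

To verify~\eqref{stable}, let $m\ne n$, and suppose that one of the words $\mathbf a\varphi(\mathbf u_m)\mathbf b$ and $\mathbf a\varphi(\mathbf v_m)\mathbf b$ lies in $W_n$. Call it $\mathbf w$ and write it as in~\eqref{shape}. Each word $\varphi(x_i)$ is non-empty and occurs at least twice in $\mathbf w$. So it contains no $t_j$, and is a power of a letter $\psi(x_i)$. For $k\in[2m]$, the factor of $\mathbf w$ that comes from position $k$ of $\mathbf c_m$ lies within one of the powers $y_j^{e_j}$ displayed in~\eqref{shape}. Put $f(k)=j$.

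Lemma~\ref{chords} applies to $f$ and $\psi$. Since $\psi(x_2)=\psi(x_3)$, the words $\mathbf a\varphi(\mathbf u_m)\mathbf b$ and $\mathbf a\varphi(\mathbf v_m)\mathbf b$ both have the form~\eqref{shape}, and they differ only in the exponent $e_{f(6)}$. Since $f(6)\in\{f(5),f(7)\}$, this exponent is at least $2$ in both. The letter $y_{f(6)}$ therefore occurs at least three times in $\mathbf w$, while it occurs twice in $\mathbf u_n$. So $M$ satisfies $x^2\approx x^3$. Hence the two words are equal in $M$, and both lie in $W_n$.
\end{proof}

\section{Proof of Theorem~\ref{main result}}
\label{proof of Theorem}

It remains to show that the two constructions of Section~\ref{continuum} cover all monoids outside the six systems.

\begin{lemma}
\label{sorting}
If a non-degenerate monoid $M$ satisfies none of~\eqref{H},~\eqref{P1} and the dual of~\eqref{P1}, then~\eqref{rigid} holds.
\end{lemma}

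\begin{proof}
Let $M$ satisfy $t_1xt_2t_3xt_4\approx\mathbf w$. By Lemma~\ref{non-degenerate}(i),
$$
\mathbf w=x^{a_0}t_1x^{a_1}t_2x^{a_2}t_3x^{a_3}t_4x^{a_4}
$$
for some $a_0,\dots,a_4\ge0$. Retaining $x$ together with $t_2$ or with $t_3$, we get the identities
\begin{equation}
\label{two identities}
xyx\approx x^{a_0+a_1}yx^{a_2+a_3+a_4}\quad\text{and}\quad xyx\approx x^{a_0+a_1+a_2}yx^{a_3+a_4}.
\end{equation}
So $a_0+a_1\ge1$ and $a_3+a_4\ge1$ by Lemma~\ref{non-degenerate}(ii).

Suppose that $a_4\ge1$. Retaining $x$ and $t_4$ gives $x^2y\approx x^ayx^{a_4}$, where $a=a_0+a_1+a_2+a_3\ge1$. Since~\eqref{Pollak} fails in $M$, we have $a+a_4\ge3$. So $M$ satisfies $x^2\approx x^3$. Multiplying by $x^2$ on the left, we obtain $x^2y\approx x^2yx^{a_4}$. Applying this twice gives $x^2y\approx x^2yx^2$, and therefore
$$
x^2yx\approx x^2y.
$$
Since $a+a_4\ge3$, Lemma~\ref{non-degenerate}(ii) and~\eqref{two identities} show that $M$ satisfies $xyx\approx x^2yx$ or $xyx\approx xyx^2$. In the first case, $M$ satisfies~\eqref{Pollak}. In the second case, it satisfies
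$$
xyxzx\approx xyx^2zx\approx xyx^2z\approx xyxz,
$$
that is,~\eqref{P1}. Both are excluded, so $a_4=0$. Dually, $a_0=0$. Hence $a_1,a_3\ge1$.

Suppose that $a_2\ge1$. By Lemma~\ref{non-degenerate}(ii) and~\eqref{two identities}, the monoid $M$ satisfies both $xyx\approx xyx^2$ and $xyx\approx x^2yx$. Then it satisfies $xyzx\approx x^{a_1}yx^{a_2}zx^{a_3}\approx xyxzx$, that is,~\eqref{H}. This is excluded as well, so $a_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}]
Passing to the antiisomorphic monoid affects neither the hereditary finite basis property nor the number of subvarieties. If $M$ satisfies one of the systems (i)--(iii), it is hereditarily finitely based by Lemma~\ref{known HFB}. For the system~(iv) we use Lemma~\ref{H is HFB}, and for the systems (v) and (vi) we use Proposition~\ref{P is HFB}.

Now let $M$ satisfy none of the six systems. Then $M$ is non-degenerate and violates~\eqref{H}. If $M$ satisfies~\eqref{P1}, then it violates~\eqref{P2}, and Proposition~\ref{continuum 1} applies. If $M$ satisfies the dual of~\eqref{P1}, then the dual of that proposition applies. Otherwise Lemma~\ref{sorting} allows us to apply Proposition~\ref{continuum 2}. In every case, $\var M$ has continuum many subvarieties. Only countably many of them can be finitely based.
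\end{proof}

\begin{proof}[Proof of Corollary~\ref{order five}]
A product of two elements of $P_2$ lies in $\{a,ba,b^2\}$, and these three elements are left zeros of $P_2^1$. Evaluate~\eqref{P1} in $P_2^1$. If $x$ takes the value $1$, the two sides coincide. Otherwise their common prefix $xyx$ evaluates to a left zero. Similarly, the two sides of~\eqref{P2} coincide if $x$ or $y$ takes the value $1$, and otherwise their common prefix $xty$ evaluates to a left zero. So $P_2^1$ satisfies the system~(v). It is aperiodic, since~\eqref{P1} gives $x^3\approx x^2$. By Theorem~\ref{main result}, the monoid $P_2^1$ and the monoid antiisomorphic to it are hereditarily finitely based.

All other semigroups of order at most five are hereditarily finitely based by~\cite{Lee-13}. Semigroups of order six that generate varieties with continuum many subvarieties are given in~\cite{Jackson-00,Edmunds-Lee-Lee-10}.
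\end{proof}

\end{document}
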